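# A short proof of Sela's theorem on one-variable monomial equations over free algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sela proved that, under two non-periodicity hypotheses, the long solutions of a one-variable monomial equation over a free associative $\mathbb F_2$-algebra are the long solutions of a single equation $sX=Xt$. We give a short, self-contained proof that uses only division with remainder and Gauss's lemma. It works over every field, dispenses with one of the two hypotheses, and replaces Sela's quadratic and exponential degree thresholds by linear ones.

## 1. Introduction

Let $k$ be a field and let $R=k\langle\Sigma\rangle$ be the free associative algebra on a finite alphabet $\Sigma$. Write $|f|$ for the degree of $f\in R$, with $|0|=-\infty$. We study the equation

$$u_1Xu_2X\cdots Xu_n=v_1Xv_2X\cdots Xv_n \tag{E}$$

in one unknown $X$, with nonzero coefficients $u_i,v_i\in R$. Put $N=|u_1|+\dots+|u_n|$. A word is *square-free* if it has no factor $\alpha\alpha$ with $\alpha$ nonempty. Sela calls this having *no periodicity*.

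### The known result

The following is the main theorem of [S]. Our numbering refers to the arXiv version.

**Theorem (Sela [S, Theorem 4.7]).** *Let $k=\mathbb F_2$. Suppose that the top homogeneous part of every $u_i$ and $v_i$ is a single square-free word, and that $u_i\ne v_i$ for some $i$. Suppose that* (E) *has a solution $x$ with $|x|>2N^2$. Suppose also that, after substituting $x$, all periodicity in the top monomials of the two sides is contained in that of the top monomial of $x$. Then there are $s,t\in R$ with $|s|=|t|\le\max_i|u_i|$ such that:*

1. *every solution of $sX=Xt$ solves* (E);
2. *every solution of* (E) *of degree greater than $2(2+2^{|s|+2})+2N^2$ solves $sX=Xt$.*

Sela's is the only earlier proof that I know of. It occupies most of his paper. It constructs $s$ and $t$ one homogeneous component at a time, by a case analysis of the possible cancellations. It needs separate arguments according to which occurrences of $X$ on the two sides are shifted relative to each other.

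### The result proved here

Fix a total order on words that is compatible with concatenation and puts shorter words first. For example, order by length and then lexicographically. The *leading word* $\bar f$ of $f\neq0$ is the largest word occurring in $f$. We call $f$ *monic* if the coefficient of $\bar f$ is $1$.

**Theorem A.** *Let $k$ be any field. Let all $u_i,v_i$ be monic, with $u_i\ne v_i$ for some $i$. Suppose that $\bar u_i$ and $\bar v_i$ are square-free for the first and for the last such $i$. If* (E) *has a solution of degree at least $2N$, then there are $s,t\in R$ with $1\le |s|=|t|\le\max_i|u_i|$ such that:*

1. *every solution of $sX=Xt$ solves* (E);
2. *every solution of* (E) *of degree at least $2|s|$ solves $sX=Xt$.*

Theorem A contains Sela's theorem. Over $\mathbb F_2$ every nonzero element is monic, and a top homogeneous part consisting of one word is the leading word. Moreover $2N^2\ge 2N$ and $2(2+2^{|s|+2})>2|s|$.

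The main contribution is the proof, which works with exact identities throughout. We obtain $s$ from a single division, performed on the first pair of unequal coefficients. Gauss's lemma shows that every solution $y$ satisfies $sy\in yR$, which gives $t$. The Euclidean algorithm then removes the occurrences of $X$ one at a time.

The statement also improves on Sela's in four ways:

- The field is arbitrary.
- The periodicity hypothesis on the substituted equation is gone.
- Only four leading words need be square-free, and the top homogeneous parts need not be monomials.
- Both degree thresholds are linear.

### Sources of the ideas

Lemma 1 is the two-term case of Cohn's weak algorithm [C1; C2, Chapter 2]. The method of Lemma 2, adjoining a central indeterminate and applying Gauss's lemma, comes from the Bergman–Cohn theory of distributive factor lattices [C2, Chapter 4]. I claim no novelty for these two lemmas. The subtraction of leading terms in Lemma 4 is the device used in the short proofs of [S, Theorem 3.1 and Lemma 4.1]. Everything we need is proved below.

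## 2. Leading words

Our order on words is a well-order, and $\overline{fg}=\bar f\,\bar g$ for nonzero $f,g$. Hence $R$ is a domain and degrees add. We repeatedly use the following consequence: if $aA=bB\ne0$ and $|a|\ge|b|$, then $\bar b$ is a prefix of $\bar a$.

Reversing all words turns our order into another order with the same properties. So every lemma below has a left–right mirror image.

We need two standard facts about a nonempty word $z$ and the infinite word $z^\infty=zzz\cdots$.

**(W1)** *If a word $w$ is a prefix of $zw$, then it is a prefix of $z^\infty$.*

Indeed, by iteration $w$ is a prefix of $z^jw$ for every $j$.

**(W2)** *If $z$ is square-free and $wz$ is a prefix of $z^\infty$, then $w=z^j$ for some $j\ge0$.*

Otherwise $w=z^j\alpha$ and $z=\alpha\beta$ with $\alpha,\beta$ nonempty. The $|z|$ letters that follow $w$ in $z^\infty$ spell $\beta\alpha$, so $z=\alpha\beta=\beta\alpha$. Then one of $\alpha,\beta$ is a prefix of the other, and $z$ begins with its square. This is a contradiction.

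## 3. Four lemmas

**Lemma 1.** *Suppose that $aA=bB\neq0$ in $R$.*

(a) *There are $q,r\in R$ with $a=bq+r$ and $|r|<|b|$.*

(b) *$A$ and $B$ have a common right factor $h$ with $|h|\ge |A|-|b|$.*

*Proof.* (a) Choose $q$ so that $r=a-bq$ is zero or, if this is impossible, has the least possible leading word. We have

$$rA=b(B-qA). \tag{1}$$

If $|r|\ge|b|$, then (1) gives $\bar r=\bar bw$ for some word $w$. Subtracting a scalar multiple of $bw$ from $r$ cancels its leading term, contrary to the choice of $q$.

(b) We use induction on $|a|+|b|$. The assertion is symmetric, since $|A|-|b|=|B|-|a|$, so assume $|a|\ge|b|$. Take $q,r$ as in (a). If $r=0$, then $B=qA$, and we take $h=A$. Otherwise the induction hypothesis applies to (1). It gives a common right factor $h$ of $A$ and $B-qA$ with $|h|\ge|A|-|b|$, and $h$ is also a right factor of $B$. ∎

**Lemma 2.** *If $sxA=xB\ne0$ in $R$, then $sx\in xR$.*

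*Proof.* Let $K=k(\lambda)$ be the field of rational functions in an indeterminate $\lambda$. In $K\langle\Sigma\rangle$ we have

$$(s-\lambda)\cdot xA=x\cdot(B-\lambda A)\ne0 .$$

By Lemma 1(b) over $K$, the elements $xA$ and $B-\lambda A$ have a common right factor $h\in K\langle\Sigma\rangle$ with

$$|h|\ge|xA|-|x|=|A|.$$

We show that $h$ can be rescaled to lie in $R$. Call an element of $R[\lambda]=k[\lambda]\langle\Sigma\rangle$ *primitive* if its coefficients in $k[\lambda]$ have greatest common divisor $1$. A product of primitive elements is primitive, because $(k[\lambda]/(\pi))\langle\Sigma\rangle$ is a domain for every irreducible $\pi\in k[\lambda]$. This is Gauss's lemma. Rescale $h$ to be primitive, and write $xA=c\,gh$ with $g$ primitive and $c\in K^\times$. Both $xA$ and $gh$ are primitive, so $c\in k^\times$. Degrees in $\lambda$ add in $R[\lambda]$, and $xA$ has degree $0$ in $\lambda$. Hence $h\in R$.

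Now write $B-\lambda A=g'h$ with $g'\in K\langle\Sigma\rangle=K\otimes_kR$. Extend $1,\lambda$ to a $k$-basis of $K$ and compare components. This gives $A,B\in Rh$. Since $|h|\ge|A|$, the element $A$ is a nonzero scalar multiple of $h$. Thus $B=tA$ for some $t\in R$. Cancelling $A$ from $sxA=xtA$ gives $sx=xt$. ∎

Call an element of $R$ *good* if it is monic, its constant term is zero, and its leading word is square-free. A good element has positive degree.

**Lemma 3.** *Let $u\ne v$ be monic elements with square-free leading words. Suppose that $uxR\cap vxR\ne0$ for some $x$ with $|x|\ge\max(|u|,|v|)$. Then there is a good element $s$, with $|s|\le\max(|u|,|v|)$, such that for every $y\in R$,*

$$uyR\cap vyR\ne0\quad\Longrightarrow\quad sy\in yR .$$

*Proof.* We may assume $|u|\ge|v|$. If $|u|>|v|$, put $b=v$. If $|u|=|v|$, put $b=u-v$. In the second case $\bar u=\bar v$, and any relation $uyA=vyB\neq 0$ gives $uy(B-A)=byB\ne0$. So in both cases $0\le|b|<|u|$, and for every $y$,

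$$uyR\cap vyR\ne0\quad\Longrightarrow\quad uyR\cap byR\ne0. \tag{2}$$

In particular, $uxA=bxB\ne0$ for some $A,B$. By Lemma 1(a), $u=bs+r$ with $|r|<|b|$. Then $\bar u=\bar bz$, where $z=\bar s$ is nonempty and square-free. Taking leading words in $uxA=bxB$ and cancelling $\bar b$ gives $z\bar x\bar A=\bar x\bar B$. By (W1), $\bar x$ is a prefix of $z^\infty$.

We claim that $r=0$. Otherwise the relation

$$rxA=b(xB-sxA)\ne0$$

gives $\bar b=\bar rw$, where $w$ is a nonempty prefix of $\bar x\bar A$. Since $|w|\le|b|\le|x|$, the word $w$ is a prefix of $\bar x$, and hence of $z^\infty$. It therefore ends with a nonempty prefix $\alpha$ of $z$, possibly $z$ itself. But then $\bar u=\bar r\,w\,z$ contains $\alpha\alpha$, a contradiction.

So $u=bs$. If $uyR\cap vyR\neq0$, then (2) and cancellation of $b$ give $syR\cap yR\ne0$. Lemma 2 now gives $sy\in yR$.

Finally, subtract from $s$ its constant term and divide by its leading coefficient. This makes $s$ good, and it preserves both $\bar s$ and the property $sy\in yR$. ∎

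**Lemma 4.** *Let $s$ be good and let $sx=xt$. Suppose that $axA=bxB\ne0$ and $|x|\ge\max(|a|,|b|)+|s|$. Then*

$$a=g\,p(s),\qquad b=g\,q(s)$$

*for some $g\in R$ and some one-variable polynomials $p,q$ over $k$.*

*Proof.* Put $z=\bar s$. Since $z\bar x=\bar x\bar t$, (W1) shows that $\bar x$ is a prefix of $z^\infty$. In particular, $\bar x$ begins with $z$.

By symmetry, assume $|a|\ge|b|$. Then $\bar a=\bar bw$ for some word $w$, and $w\bar x\bar A=\bar x\bar B$. As $|x|\ge|w|+|z|$, it follows that $wz$ is a prefix of $\bar x$. By (W2), $w=z^j$ for some $j\ge0$.

Thus $a$ and $bs^j$ have the same leading word. Choose $c\in k$ so that the leading terms cancel in $a'=a-c\,bs^j$. If $a'=0$, take $g=b$. Otherwise

$$a'xA=bx(B-c\,t^jA)\neq0,$$

so the pair $a',b$ satisfies the hypotheses of the lemma, and $\bar a'<\bar a$. By well-founded induction on the pair of leading words, $a',b\in g\,k[s]$ for some $g$. Then $a=a'+c\,bs^j\in g\,k[s]$ as well. ∎

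## 4. Proof of Theorem A

Let $\ell$ and $m$ be the first and last indices at which the coefficients differ. By cancellation, (E) has the same nonzero solutions as

$$u_\ell X\cdots Xu_m=v_\ell X\cdots Xv_m .$$

A nonzero solution exists, so $\ell<m$, and then $0$ solves both equations. Passing to the shorter equation does not increase $N$ or $\max_i|u_i|$. We may therefore assume that $n\ge2$, $u_1\ne v_1$ and $u_n\ne v_n$.

Fix a solution $x$ with $|x|\ge2N$. Comparing degrees gives $\sum_i|v_i|=N$.

### Choice of $s$ and $t$

Every nonzero solution $y$ of (E) satisfies $u_1yR\cap v_1yR\ne0$. By Lemma 3 there is a good element $s$, of degree

$$d\le\max(|u_1|,|v_1|)\le N,$$

such that every nonzero solution $y$ satisfies

$$sy=y\,t_y\qquad\text{for some } t_y\in R. \tag{3}$$

The element $t_y$ is monic of degree $d$. Its constant term is zero, since otherwise a shortest word of $y$ would occur in $yt_y$ but not in $sy$. Put $t=t_x$.

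### Proof of assertion 1 and of the degree bound

Let $y$ be any solution of $sX=Xt$.

**Claim.** *Suppose that $x$ solves*

$$a_1Xa_2\cdots Xa_j=b_1Xb_2\cdots Xb_j, \tag{4}$$

*where all coefficients are nonzero and $\sum_i|a_i|\le N$. Then $y$ solves* (4)*, and $|a_i|\equiv|b_i|\pmod d$ for all $i$.*

We use induction on $j$. For $j=1$ we have $a_1=b_1$, and there is nothing to prove.

Let $j\ge2$. We have $\sum_i|b_i|=\sum_i|a_i|\le N$ and $|x|\ge N+d$. So Lemma 4 gives $a_1=g\,p(s)$ and $b_1=g\,q(s)$. For both $X=x$ and $X=y$, it follows that

$$a_1X=gX\,p(t),\qquad b_1X=gX\,q(t).$$

Cancelling $gx$, we see that $x$ solves the shorter equation

$$\bigl(p(t)a_2\bigr)X\cdots Xa_j=\bigl(q(t)b_2\bigr)X\cdots Xb_j, \tag{5}$$

which for $j=2$ reads $p(t)a_2=q(t)b_2$. Its coefficients are nonzero and $|p(t)|=|p(s)|\le|a_1|$, so the induction hypothesis applies. Hence $y$ solves (5). Multiplying on the left by $gy$ shows that $y$ solves (4).

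The degrees of $p(s),q(s),p(t),q(t)$ are multiples of $d$. So $|a_1|\equiv|g|\equiv|b_1|\pmod d$, and the remaining congruences follow from those for (5). This proves the claim.

Applied to (E), the claim gives assertion 1. It also gives $|u_i|\equiv|v_i|\pmod d$ for all $i$.

If $|u_1|\ge|v_1|$, then $d\le|u_1|$. Otherwise, since the two degree sums are equal, $|u_i|>|v_i|$ for some $i$, and the congruence gives $d\le|u_i|-|v_i|\le|u_i|$. In either case

$$1\le|s|=|t|\le\max_i|u_i|.$$

### Proof of assertion 2

We must show that $t_y=t$ for every solution $y$ of (E) with $|y|\ge2d$. Apply the mirror image of Lemma 3 to $u_n$ and $v_n$. It gives a good element $\tau$ with $|\tau|\le N$, such that every nonzero solution $y$ of (E) satisfies

$$\sigma_y\,y=y\,\tau\qquad\text{for some }\sigma_y\in R. \tag{6}$$

Here $|\sigma_y|=|\tau|$.

Let $y$ be a solution of (E) with $|y|\ge|\tau|+d$. In view of (3), Lemma 4 applies to the relation (6), with $a=\sigma_y$ and $b=1$. It gives $\sigma_y,1\in g\,k[s]$ for some $g$. Then $g$ is a scalar, so $\sigma_y=p(s)$ for some polynomial $p$. Therefore

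$$y\tau=p(s)\,y=y\,p(t_y),$$

and $\tau=p(t_y)$. The leading word $\bar\tau=(\overline{t_y})^{\deg p}$ is nonempty and square-free, so $\deg p=1$. Both $\tau$ and $t_y$ are monic with zero constant term. Hence $t_y=\tau$.

This applies in particular to $y=x$, because $|x|\ge2N\ge|\tau|+d$. Thus $\tau=t$ and $|\tau|=d$. Consequently every solution $y$ of (E) with $|y|\ge2d$ has $t_y=t$, that is, $sy=yt$. ∎

**Remark.** The lemmas also give Sela's Theorem 4.4, which treats the case $n=2$ and $|u_1|>|v_1|$ and describes solutions of all degrees. The proof of Lemma 3 gives $u_1=v_1s$, before $s$ is normalized. The long solution $x$ then satisfies $sxu_2=xv_2$. Lemma 2 gives $sx=xt$, and so $v_2=tu_2$. The equation becomes $v_1(sX-Xt)u_2=0$, which is equivalent to $sX=Xt$.

## References

[C1] P. M. Cohn, *Rings with a weak algorithm*, Trans. Amer. Math. Soc. **109** (1963), 332–356.

[C2] P. M. Cohn, *Free Ideal Rings and Localization in General Rings*, New Mathematical Monographs 3, Cambridge University Press, 2006.

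[S] Z. Sela, *Noncommutative algebraic geometry, I: Monomial equations with a single variable*, Model Theory **3** (2024), no. 3, 733–800; arXiv:1906.02049 (2019).
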